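\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Wand}{Wand}
\DeclareMathOperator{\Trans}{Trans}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Trap}{Trap}
\DeclareMathOperator{\Past}{Past}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dive}{div}

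\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Least Flux of a Sequence of Poincar\'e Surfaces Met by a Given Set of Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischer and Knauf showed that wandering orbits of a volume preserving flow are improbable if they pass through a sequence of hypersurfaces whose flux tends to zero. We replace this sufficient condition by an identity. For any $C^1$ vector field without zeros, volume preserving or not, and any set of initial values, we compute the infimum of the asymptotic flux over all sequences of hypersurfaces that these orbits eventually meet. We also determine exactly when closed hypersurfaces attain it. This gives the largest set that can replace the wandering set in the theorem of Fleischer and Knauf. It also gives the converse of that theorem: every invariant null set of wandering points passes through such a sequence. Finally, we solve the same problem for boundaries of compact domains.
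\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

We consider a $C^1$ vector field $X$ on a smooth manifold $P$ of dimension $d\ge2$ that carries a $C^1$ volume form $\Omega$. Following \cite{FK}, we delete the zeros of $X$ from $P$, and we use one symbol for a form and for the positive measure it induces. The vector field need not be complete and need not preserve $\Omega$. Its maximal flow $\Phi_t(x)=\Phi(t,x)$, defined for $T^-(x)<t<T^+(x)$, satisfies
\[
\Phi_t^*\Omega=J(t,\cdot)\,\Omega\qquad\text{with}\qquad
J(t,x):=\exp\int_0^t\dive X(\Phi_u(x))\,du .
\]
We write $\cO(A)$ for the union of the orbits through $A\subseteq P$, $\cO^+(x)$ for the forward orbit of $x$, and $\omega(x)$ for the set of accumulation points of $\Phi_t(x)$ as $t\uparrow T^+(x)$. Three classes of hypersurfaces will occur.
\begin{itemize}
\item A \emph{surface} is a Borel subset $\cH$ of a countable union of embedded $C^1$ hypersurfaces. Two such hypersurfaces have the same tangent space at almost all common points. So the form $\cV:=\boldsymbol{i}_X\Omega$ induces a $\sigma$-finite measure on $\cH$. We call $\cV(\cH):=\int_\cH|\cV|$ the \emph{flux} of $\cH$.
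\item A \emph{transversal} is an embedded $C^1$ hypersurface without boundary that is nowhere tangent to $X$.
\item A \emph{Poincar\'e surface} is a locally finite union of disjoint, smoothly embedded, compact $(d-1)$-discs that are nowhere tangent to $X$. It is a closed subset of $P$ and a submanifold with boundary.
\end{itemize}
A sequence of sets $\cH_m\subseteq P$ has the \emph{transition set}
\[
\Trans:=\{x\in P\mid \cO^+(x)\cap\cH_m\ne\emptyset\ \text{ for all but finitely many }m\}.
\]

Fleischer and Knauf \cite[Theorem A]{FK} proved the following. Suppose that the flow preserves $\Omega$, that the $\cH_m$ are pairwise disjoint closed hypersurfaces with boundary whose interiors are transversal, and that their fluxes are finite and tend to zero. Then
\begin{equation}\label{eq:FK}
\Omega(\Trans\cap\Wand)=0 .
\end{equation}
Here $\Wand$ is the wandering set. All we need to know about it is that $x\notin\omega(x)$ for $x\in\Wand$. This criterion underlies the results on the $n$-body problem in \cite{FK2,Kn} and, recently, in \cite{DQ,Q}. It leaves open which other orbits and flows can be treated, what happens if the flux does not tend to zero, and whether suitable surfaces exist whenever a set of orbits is improbable. We answer these three questions.

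Let $\Per$ be the set of periodic points, and put
\begin{align*}
\Esc&:=\{x\in P\mid\omega(x)=\emptyset\},\qquad
\Rec:=\{x\in P\setminus\Per\mid x\in\omega(x)\},\\
\Vis&:=\Per\,\cup\,\Big\{x\in P\ \Big|\ x\notin\omega(x),\ \inf_{0\le t<T^+(x)}J(t,x)>0\Big\}.
\end{align*}
These sets of \emph{escaping}, \emph{properly recurrent} and \emph{visible} points are invariant Borel sets. By Lemma \ref{lem:section} there is a Borel set $S\subseteq P\setminus\Rec$, contained in countably many transversals, that meets each orbit in $P\setminus\Rec$ in exactly one point. For any $A\subseteq P$ we set
\begin{equation}\label{eq:nu}
b_A(s):=\sup_{u:\ \Phi_u(s)\in A}\ \ \inf_{u\le t<T^+(s)}J(t,s)\quad(s\in S),\qquad
\nu(A):=\int_S^*b_A\,d\cV .
\end{equation}
Here $\sup\emptyset=0$, and the upper integral is the least integral of a Borel majorant. The flux through a thin tube of orbits around $s$ changes by the factor $J(t,s)$ in time $t$. So $b_A(s)$ measures the narrowest cross-section that is still available after the tube has passed through $A$.

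\begin{ThmA}
For every set $A\subseteq P$,
\begin{equation}\label{eq:main}
\inf\Big\{\liminf_{m\to\infty}\cV(\cH_m)\ \Big|\ A\subseteq\Trans\Big\}=\nu(A),
\end{equation}
whether the infimum is taken over all sequences of surfaces or only over sequences of pairwise disjoint compact Poincar\'e surfaces. Moreover, $\nu(A)=0$ if and only if $\Omega(\cO(A)\cap\Vis)=0$.
\end{ThmA}

\begin{Corollary}[The optimal replacement for $\Wand$]\label{cor:vis}\quad
\begin{enumerate}
\item Every sequence of surfaces with $\liminf_m\cV(\cH_m)=0$ satisfies
\[\Omega(\Trans\cap\Vis)=0.\]
\item For any numbers $\eps_m>0$ there are pairwise disjoint compact Poincar\'e surfaces with $\cV(\cH_m)\le\eps_m$, such that $\Trans=P\setminus\Vis$ up to a null set.
\end{enumerate}
\end{Corollary}

\begin{Remark}[Theorem A]\quad
\begin{enumerate}
\item By \eqref{eq:main}, $\nu$ does not depend on the choice of $S$.
\item If $\Omega$ is preserved, then $\Vis=P\setminus\Rec\supseteq\Wand\cup\Per$. So Corollary \ref{cor:vis} contains \eqref{eq:FK}. In this case $\nu(A)$ is the outer measure of $S\cap\cO(A)$ with respect to $\cV$.
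\item The field $X(x)=-x$ on $\bR^d\setminus\{0\}$ illustrates the condition on $J$. All points wander, and all are transition points for the spheres of radius $1/m$.\hfill$\Diamond$
\end{enumerate}
\end{Remark}

For a converse of \eqref{eq:FK}, the infimum in \eqref{eq:main} has to be attained by closed surfaces. The only obstruction comes from periodic orbits. For $B\subseteq P$ let $\Trap(B)$ be the union of all periodic orbits $\gamma$ such that every neighborhood of $\gamma$ contains $\cO^+(x)$ for some $x\in B$.

\begin{ThmB}
For a set $A\subseteq P$ with $\nu(A)<\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] The infimum in \eqref{eq:main} is attained by a sequence of surfaces that are closed subsets of $P$.
\item[(b)] $A$ is a union of sets $A_j$ $(j\in\bN)$ with $\nu\big(A\cup\bigcup_j\Trap(A_j)\big)=\nu(A)$.
\item[(c)] For any numbers $\eps_m>0$ there are pairwise disjoint Poincar\'e surfaces with $\cV(\cH_m)\le\nu(A)+\eps_m$ and $A\subseteq\Trans$.
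\end{enumerate}
These conditions hold if $x\notin\omega(x)$ for all $x\in A$, or if $\Omega(\Per)=0$, or if $A$ is $\sigma$-compact. In the last case the surfaces in (c) can be chosen compact.
\end{ThmB}

No null set of orbits is discarded in Theorems A and B. This matters, because the sets of interest are null sets themselves. The two theorems immediately give the following.

\begin{Corollary}[Converse of the Fleischer--Knauf theorem]\label{cor:converse}
Suppose that $\Omega$ is preserved, and let $A\subseteq\Wand$ be invariant. Then $\Omega(A)=0$ if and only if $A\subseteq\Trans$ for a sequence of pairwise disjoint Poincar\'e surfaces whose fluxes are finite and tend to zero.
\end{Corollary}

\begin{Example}[Liouville numbers]\label{ex:liouville}
The Liouville numbers $L\subseteq\bR$ form a residual null set.
\begin{enumerate}
\item Let $X$ generate the rotation of $P=S^1\times\bR$, and let $A:=S^1\times L$. Then $\nu(A)=0$. If $A=\bigcup_jA_j$ and $L_j$ is the projection of $A_j$ to $\bR$, then $\Trap(A_j)=S^1\times\overline{L_j}$. By Baire's theorem some $\overline{L_j}$ contains an interval. So (b) fails.
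\item For $P=\bR^2$, $X=e_1$ and $A:=\bR\times L$, Corollary \ref{cor:converse} applies. But the surfaces cannot all be compact. Otherwise their projections $F_m\subseteq\bR$ would be compact with measures tending to zero, and the nowhere dense sets $\bigcap_{m\ge j}F_m$ would cover $L$.\hfill$\Diamond$
\end{enumerate}
\end{Example}

In applications the surfaces are often parts of boundaries, so we treat this more rigid class as well. A \emph{domain} $D\subseteq P$ is a compact smooth $d$-dimensional submanifold with (possibly empty) boundary. We denote by $\partial^+D$ the set of boundary points at which $X$ points outward or is tangent. An \emph{exhaustion} is a sequence of compact sets with union $P$, each in the interior of the next.

\begin{ThmC}
For every compact set $K\subseteq P$,
\begin{equation}\label{eq:domains}
\inf\{\cV(\partial^+D)\mid D\text{ is a domain},\ K\subseteq\inter D\}=\nu(K\cap\Esc).
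\end{equation}
Among all exhaustions by domains, the minimum of $\liminf_m\cV(\partial^+D_m)$ exists and equals $\nu(\Esc)$. If $\Omega$ is preserved, then an exhaustion by domains with $\cV(\partial D_m)\to0$ exists if and only if $x\in\omega(x)$ for almost all $x$.
\end{ThmC}

\begin{Remark}[Earlier work]\quad
\begin{enumerate}
\item It is noted in \cite{FK} that Sard's theorem allows for tangencies. Related sufficient conditions for the avoidance of sets go back to Aizenman \cite{Ai}, and to the flux argument of Berndl et al.\ \cite{BDGPZ}. We know of no earlier converse to \eqref{eq:FK}.
\item Formulas \eqref{eq:main} and \eqref{eq:domains} are of max-flow min-cut type, compare Strang \cite{St}. The left side of \eqref{eq:main} resembles Martio's approximation modulus of a curve family, which is defined by sequences of densities. An abstract duality theorem for that modulus is proved in \cite{HKMM}. Here the competitors are hypersurfaces and the value is explicit.
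\item Several tools are classical: measures on cross-sections \cite{AK}, Borel sections for non-recurrent orbits (compare \cite{Ef}), the marker argument of Slaman and Steel (see \cite{KM}), and Friedrichs' commutator lemma. Lemma \ref{lem:marker} also recovers Hopf's theorem \cite{Ho} that almost every orbit of a volume preserving flow recurs or escapes.\hfill$\Diamond$
\end{enumerate}
\end{Remark}

The article is organized as follows. Section \ref{sec:transport} proves that $\nu(A)$ is a lower bound in \eqref{eq:main}. In Section \ref{sec:barriers} we intercept the orbits by countably many transversals of nearly optimal flux. Section \ref{sec:discs} turns these into disjoint discs and completes the proof of Theorem A. Theorems B and C are proved in Sections \ref{sec:closed} and \ref{sec:domains}. In Section \ref{sec:riemann} we replace flux by Riemannian volume, which gives the sharp form of the K\"ahler criterion of \cite{FK}. Section \ref{sec:appl} contains applications.

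\section{Transport of Flux Along Orbits}\label{sec:transport}

We fix a complete Riemannian metric, with distance function $\dist$, and an exhaustion $\emptyset=K_0,K_1,K_2,\ldots$ of $P$. If $f>0$ is smooth and $f\|X\|\le1$, then $fX$ is complete. Passing from $(X,\Omega)$ to $(fX,\Omega/f)$ does not change $\cV$, the oriented orbits or the null sets. It multiplies the divergence by $f$, so it does not change the value of $J$ over an orbit segment either. Hence \emph{in Sections \ref{sec:transport}--\ref{sec:riemann} we may assume that $X$ is complete.}

Let $\Sigma,\Sigma'$ be transversals. By the implicit function theorem, the set $\{(t,x)\in\bR\times\Sigma\mid\Phi_t(x)\in\Sigma'\}$ is locally the graph of a $C^1$ \emph{hitting time} $\tau$, whose \emph{Poincar\'e map} $\psi(x):=\Phi(\tau(x),x)$ is a diffeomorphism between open subsets of $\Sigma$ and $\Sigma'$. Countably many such graphs cover this set. Since $\Phi_t^*\cV=J(t,\cdot)\cV$ and $\boldsymbol{i}_X\cV=0$, on $\Sigma$ we have
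\begin{equation}\label{eq:jac}
\psi^*\cV=J(\tau(\cdot),\cdot)\,\cV .
\end{equation}

We say that $\cH$ \emph{blocks} $A$ if $\cO^+(x)\cap\cH\ne\emptyset$ for all $x\in A$. This relation is transitive. The set $\cH$ blocks $\Past(\cH):=\Phi((-\infty,0)\times\cH)$. For a transversal $\Sigma$ the map $\Phi:\bR\times\Sigma\to P$ is a local diffeomorphism. So $\Past(\Sigma)$ is open, and $\cO(B)$ is Borel for Borel sets $B\subseteq\Sigma$. Finally we fix compact $(d-1)$-discs $\Delta_i$ $(i\in\bN)$, each lying in a transversal and with relative interior $\Sigma_i$, such that the open sets
\[
P_i:=\Phi((-1,0)\times\Sigma_i)
\]
cover $P$. Note that $\cV(\Delta_i)=\cV(\Sigma_i)<\infty$.

\begin{Lemma}[Null sets]\label{lem:null}
A subset $B$ of a surface is $\cV$-null if and only if $\cO(B)$ is $\Omega$-null.
\end{Lemma}
\begin{proof}
We may assume that $B$ lies in one $C^1$ hypersurface $\Sigma$. The $C^1$ map $\Phi:\bR\times\Sigma\to P$ pulls $\Omega$ back to $J\,dt\wedge\cV$. So for Borel sets $Z\subseteq\bR\times\Sigma$ the area formula gives
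\[
\int_ZJ\,dt\,d\cV=\int_P\#\big(Z\cap\Phi^{-1}(y)\big)\,d\Omega(y).
\]
If $B$ lies in a Borel null set $B'\subseteq\Sigma$, take $Z=\bR\times B'$. If $\cO(B)$ lies in a Borel null set $Y$, take $Z=\Phi^{-1}(Y)\supseteq\bR\times B$ and use Fubini's theorem.
\end{proof}

\begin{Lemma}[A section]\label{lem:section}
There is a Borel set $S\subseteq\bigcup_i\Sigma_i\setminus\Rec$ that meets each orbit in $P\setminus\Rec$ in exactly one point.
\end{Lemma}
\begin{proof}
Let $(V_k)_{k\in\bN}$ enumerate countable bases of the topologies of all the $\Sigma_i$, and put
\[
L_k:=\{x\in V_k\mid\cO^+(x)\cap V_k=\{x\}\}.
\]
Poincar\'e maps show that $V_k\setminus L_k$ is open in $V_k$. So $L_k$ and $\cO(L_k)$ are $\sigma$-compact. No orbit contains two points of $L_k$.

Let $x\in\Sigma_i$. By transversality, a compact segment of the orbit of $x$ meets a small neighborhood of $x$ in $\Sigma_i$ at most in $x$. So $x$ is isolated in $\cO^+(x)\cap\Sigma_i$ if $x\in\Per$ or $x\notin\omega(x)$. If $x\in\Rec$, it is not isolated, because each close return to $x$ yields another point of $\cO^+(x)\cap\Sigma_i$ near $x$. As every orbit meets some $\Sigma_i$, we obtain $\bigcup_k\cO(L_k)=P\setminus\Rec$. Now take $S:=\bigcup_k\big(L_k\setminus\bigcup_{j<k}\cO(L_j)\big)$.
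\end{proof}

From now on $S$ may be any set with the properties listed before \eqref{eq:nu}. Let $\per(x)\in(0,\infty]$ be the minimal period of $x$. This function is lower semicontinuous, since $X$ has no zeros. Put $I_s:=[0,\per(s))$ for $s\in\Per$, and $I_s:=\bR$ otherwise.

\begin{Lemma}[Flux identity]\label{lem:identity}
For every surface $\cH$,
\[
\int_Sh_\cH\,d\cV=\cV(\cH\setminus\Rec),\qquad\text{where}\quad
h_\cH(s):=\sum_{t\in I_s:\ \Phi_t(s)\in\cH}J(t,s).
\]
Moreover, $J(\per(s),s)=1$ for almost all $s\in S\cap\Per$.
\end{Lemma}
\begin{proof}
Both sides are countably additive in $\cH$, so let $\cH$ lie in one hypersurface. The points where $X$ is tangent to it have flux zero. By Lemma \ref{lem:null}, applied twice, their orbits meet $S$ in a null set. So we may assume that $\cH$ lies in a transversal.

The flow maps the Borel set $\{(t,s)\mid s\in S,\ t\in I_s,\ \Phi_t(s)\in\cH\}$ bijectively onto $\cH\setminus\Rec$. Split this set into countably many Borel pieces, each contained in the graph of a hitting time. Applying \eqref{eq:jac} to each piece and summing gives the measurability of $h_\cH$ and the identity.

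The same argument works with $(0,\per(s)]$ in place of $[0,\per(s))$. For all Borel sets $\cH\subseteq S\cap\Per$ it yields $\int_\cH J(\per(s),s)\,d\cV=\cV(\cH)$. This proves the second claim.
\end{proof}

\begin{Lemma}[Lower bound]\label{lem:lower}
For every sequence of surfaces, $\nu(\Trans)\le\liminf_m\cV(\cH_m)$. For every $A\subseteq P$ we have $\nu(A)=0$ if and only if $\Omega(\cO(A)\cap\Vis)=0$.
\end{Lemma}
\begin{proof}
We ignore the null set of periodic $s\in S$ with $J(\per(s),s)\ne1$. For the other periodic $s$, the function $J(\cdot,s)$ has period $\per(s)$.

If $\Phi_u(s)\in\Trans$, then for all large $m$ there is a time $t\ge u$ with $\Phi_t(s)\in\cH_m$. Hence $h_{\cH_m}(s)\ge\inf_{t\ge u}J(t,s)$ for these $m$. So $b_{\Trans}\le\liminf_mh_{\cH_m}$, and the first claim follows from Fatou's lemma and Lemma \ref{lem:identity}.

Next, $b_A(s)>0$ if and only if $s\in\cO(A)\cap\Vis$. So $\nu(A)=0$ if and only if $S\cap\cO(A)\cap\Vis$ is $\cV$-null. Now apply Lemma \ref{lem:null}.
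\end{proof}

By its definition, $\nu$ is monotone and subadditive, and $\nu(A)=\nu(A\cap Y)+\nu(A\setminus Y)$ for invariant Borel sets $Y$. Lemma \ref{lem:lower}, applied to a constant sequence, shows that
\begin{equation}\label{eq:block}
\nu(A)\le\cV(\cH)\qquad\text{if the surface $\cH$ blocks $A$.}
\end{equation}
In particular $\nu$ is finite on relatively compact sets, since these are blocked by finitely many $\Delta_i$.

\section{Blocking by Transversals}\label{sec:barriers}

We first show that the invariant set
\[
\cN:=P\setminus(\Per\cup\Esc)
\]
can be blocked with arbitrarily small flux. The proof is a one-sided version of the marker argument of Slaman and Steel.

\begin{Lemma}\label{lem:marker}
For $\eps>0$ there is a Borel set $M\subseteq\bigcup_i\Sigma_i$ with $\cV(M)<\eps$ and $\cN\subseteq\Past(M)$. In particular $\nu(\cN)=0$.
\end{Lemma}
\begin{proof}
Let $\cN_i$ consist of the non-periodic points whose orbit meets $\Sigma_i$ at arbitrarily large times. A point of $\cN$ has an $\omega$-limit point in some $P_i$, and so it belongs to $\cN_i$. Fix $i$ and a Borel injection $\varphi:\Sigma_i\to[0,1]$. The function
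\[
\lambda(x):=\lim_{k\to\infty}\ \inf\{\varphi(\Phi_t(x))\mid t>k,\ \Phi_t(x)\in\Sigma_i\}\qquad(x\in\cN_i)
\]
is constant along orbits. Countably many Poincar\'e maps describe all returns to $\Sigma_i$. So $\cN_i\cap\Sigma_i$ is a Borel set, and $\lambda$ is Borel on it. The sets
\[
M_{i,n}:=\{x\in\cN_i\cap\Sigma_i\mid0<|\varphi(x)-\lambda(x)|<1/n\}
\]
decrease to $\emptyset$ as $n\to\infty$. Hence $\cV(M_{i,n_i})<2^{-i}\eps$ for a suitable $n_i$. Along a non-periodic orbit, $\varphi$ takes the value $\lambda$ at most once. So every orbit in $\cN_i$ meets $M_{i,n_i}$ at arbitrarily large times. Take $M:=\bigcup_iM_{i,n_i}$. The last claim follows from \eqref{eq:block}.
\end{proof}

The remaining orbits will be blocked near their narrowest cross-sections. A \emph{barrier} is a finite union of sets, each of which is open and relatively compact in some transversal. Its \emph{cost} is the sum of the fluxes of their closures. The past of a barrier is open.

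\begin{Lemma}\label{lem:barrier}
Let $\eps>0$, let $\nu(B)<\infty$, and let $B\cap\Esc$ be relatively compact. Then there are barriers $\cU_1\subseteq\cU_2\subseteq\ldots$ of cost at most $\nu(B)+\eps$, and invariant Borel sets $Y_1\supseteq Y_2\supseteq\ldots$ with empty intersection, such that
\[
B\subseteq\bigcup_n\Past(\cU_n)\qquad\text{and}\qquad B\setminus\Past(\cU_n)\subseteq\cN\cup Y_n\quad(n\in\bN).
\]
\end{Lemma}
\begin{proof}
Choose a compact set $K\supseteq B\cap\Esc$, and Borel functions $\beta\ge b_B$ and $0<w<\infty$ on $S$ with $\int\beta\,d\cV=\nu(B)$ and $\int w\,d\cV\le\eps/4$. In this proof $\sup\emptyset=-\infty$. On $S\setminus\cN$ define the Borel functions
\begin{align*}
\theta(s)&:=\sup\{t\mid J(t,s)<\beta(s)+w(s)\},\\
\ell(s)&:=\sup\{t\mid\Phi_t(s)\in K\cap\Esc\}<\infty ,
\end{align*}
and put $S':=\{s\in S\setminus\cN\mid\theta(s)>-\infty\}$. For $s\in S'$ there is a rational number $r$ with
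\[
r>\min(\ell(s),\theta(s))\qquad\text{and}\qquad J(r,s)<\beta(s)+2w(s).
\]
Indeed, if $\theta(s)<\infty$, every $r$ slightly larger than $\theta(s)$ will do. If $\theta(s)=\infty$, the open set in the definition of $\theta(s)$ contains rationals larger than $\ell(s)$. Let $r(s)$ be the first such number in a fixed enumeration of $\bQ$. Then
\[
G:=\{\Phi_{r(s)}(s)\mid s\in S'\}
\]
is a Borel subset of countably many transversals. It meets each orbit in at most one point, and
\[
\cV(G)=\int_{S'}J(r(s),s)\,d\cV(s)\le\nu(B)+\eps/2 .
\]

We claim that $B\setminus\cN\subseteq\Past(G)$. Write a point of $B\setminus\cN$ as $\Phi_u(s)$ with $s\in S$. Then $\inf_{t\ge u}J(t,s)\le\beta(s)$, so $\theta(s)\ge u$ and $s\in S'$. If $s$ is periodic, its whole orbit lies in $\Past(G)$. If $s\in\Esc$, then also $\ell(s)\ge u$, and so $r(s)>u$. This proves the claim.

Take $M$ from Lemma \ref{lem:marker} with $\cV(M)<\eps/4$. By outer regularity of $\cV$ on transversals, $G\cup M$ is covered by transversals $U_j$ $(j\in\bN)$ with $\sum_j\cV(U_j)\le\nu(B)+\eps$. Write $U_j$ as an increasing union of open, relatively compact subsets $U_{j,n}$, and put
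\[
\cU_n:=\bigcup_{j\le n}U_{j,n},\qquad Y_n:=\cO(G\setminus\cU_n).
\]
The two inclusions follow from the claim and from $\cN\subseteq\Past(M)$. Finally $\bigcap_nY_n=\emptyset$, because $G$ meets each orbit in at most one point.
\end{proof}

\begin{Lemma}[Outer regularity]\label{lem:outer}
For $A\subseteq P$ and $\eps>0$ there is an open set $W\supseteq A$ with $\nu(W)\le\nu(A)+\eps$.
\end{Lemma}
\begin{proof}
We may assume $\nu(A)<\infty$. Let $\beta\ge b_A$ be Borel with integral $\nu(A)$. By Lemma \ref{lem:barrier}, there are increasing barriers whose union has flux at most $\nu(A\cap K_j)+2^{-j}\eps$, and whose past $W_j$ is an open set containing $A\cap K_j$. By \eqref{eq:block}, $\nu(W_j)\le\nu(A\cap K_j)+2^{-j}\eps$. As $W_j$ is open, rational times suffice in the definition of $b_{W_j}$, so this function is Borel. Since $\min(\beta,b_{W_j})\ge b_{A\cap K_j}$,
\[
\int_S(b_{W_j}-\beta)_+\,d\cV=\nu(W_j)-\int_S\min(\beta,b_{W_j})\,d\cV\le2^{-j}\eps .
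\]
For $W:=\bigcup_{j\ge1}W_j$ we have $b_W=\sup_jb_{W_j}\le\beta+\sum_j(b_{W_j}-\beta)_+$ almost everywhere. Integration finishes the proof.
\end{proof}

\section{From Transversals to Poincar\'e Surfaces}\label{sec:discs}

The pieces of a barrier may intersect, and their boundaries may be irregular. We now replace them by disjoint smooth discs. With a view to Section \ref{sec:riemann} we estimate a quantity that dominates the flux. Let $g$ be any continuous Riemannian metric on $P$, write the measure $\Omega$ as $\vartheta\,{\rm vol}_g$, and let $\mu^{d-1}$ be the $(d-1)$-dimensional Hausdorff measure of $g$. The \emph{area} of a Borel set $\cH$ is
\begin{equation}\label{eq:area}
\cA(\cH):=\int_\cH a\,d\mu^{d-1}\qquad\text{with}\quad a:=\vartheta\,\|X\|_g .
\end{equation}
It is not affected by the time change of Section \ref{sec:transport}. On a hypersurface, the density of $\cV$ with respect to $\cA$ is the absolute cosine of the angle between $X$ and the normal. So $\cV\le\cA$ on surfaces.

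In this section and the next, $\cF$ denotes an arbitrary given Poincar\'e surface, possibly empty. When we use a lemma several times in succession, we add the surfaces already constructed to $\cF$. This makes all of them disjoint.

\begin{Lemma}\label{lem:discs}
Let $C$ be a compact subset of a transversal $\Sigma$, let $O\supseteq C$ be open in $P$, and let $\eps>0$. Then $C$ is blocked by a compact Poincar\'e surface $\cH\subseteq O\setminus\cF$ with $\cA(\cH)\le\cV(C)+\eps$.
\end{Lemma}
\begin{proof}
Fix $\delta>0$. For $x\in C$ choose $t>0$ so small that $y:=\Phi_t(x)\in O$ and $J(t,x)<1+\delta$. Take a smooth function $z$ with $z(y)=0$ and $dz(y)=g(X(y),\cdot)$. In a small neighborhood of $y$ inside $O$, its level sets $Z_r:=z^{-1}(r)$ are smooth transversals on which $\cA\le(1+\delta)\cV$. There are a coordinate neighborhood $U_x$ of $x$ in $\Sigma$ and, for all $r$ in an open interval around $0$, Poincar\'e maps $\psi_r:U_x\to Z_r$. They have positive hitting times, their Jacobians \eqref{eq:jac} are less than $1+\delta$, and $\psi_r(x')$ is continuous in $(r,x')$.

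By cutting along the boundaries of finitely many coordinate balls, we write $C$ as a finite union of compact sets that overlap in null sets and each lie in some $U_x$. We treat these one after the other. Let $C'\subseteq U_x$ be one of them.

For $x'\in C'$ the curve $r\mapsto\psi_r(x')$ is an orbit segment, so it is not contained in the closed set $\cF$. By compactness there is an $\eta>0$ with the following property. Every closed coordinate ball $D$ of diameter less than $\eta$ that meets $C'$ lies in $U_x$, and $\psi_r(D)\cap\cF=\emptyset$ for all $r$ in some non-empty open interval.

Let $\delta'>0$. By Vitali's covering theorem and compactness, the interiors of finitely many such balls $D_j$ cover $C'$, with $\sum_j\cV(D_j)<\cV(C')+\delta'$. Choose pairwise different numbers $r_j$ with $\psi_{r_j}(D_j)\cap\cF=\emptyset$. The discs $\psi_{r_j}(D_j)$ are disjoint, they block $C'$, and their total area is less than $(1+\delta)^2(\cV(C')+\delta')$.

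Finally, replace each $\psi_{r_j}|_{D_j}$ by a $C^1$-close smooth embedding into $Z_{r_j}$. Slightly smaller balls $D_j'$ still cover $C'$, and the new discs contain the sets $\psi_{r_j}(D_j')$. So all the properties above persist. Taking first $\delta$ and then $\delta'$ small gives the lemma.
\end{proof}

In particular, every barrier is blocked by a compact Poincar\'e surface that avoids $\cF$ and whose area exceeds the cost by as little as we like.

\begin{Lemma}\label{lem:compact}
For $\eps>0$, every compact set $K$ is blocked by a compact Poincar\'e surface $\cH\subseteq P\setminus\cF$ with $\cA(\cH)\le\nu(K)+\eps$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{lem:barrier} to $K$ and $\eps/2$. By compactness $K\subseteq\Past(\cU_n)$ for some $n$. Now block $\cU_n$ by Lemma \ref{lem:discs}.
\end{proof}

Let $A$ be an increasing union of compact sets $A_m$, and let $\eps_m>0$. Blocking the $A_m$ in succession, we obtain pairwise disjoint compact Poincar\'e surfaces with
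\begin{equation}\label{eq:sigma}
\cA(\cH_m)\le\nu(A)+\eps_m\quad\text{and}\quad A\subseteq\Trans\qquad(A\ \text{$\sigma$-compact}).
\end{equation}

\begin{proof}[Proof of Theorem A]
Lemma \ref{lem:lower} gives the inequality $\ge$ in \eqref{eq:main}, and the criterion for $\nu(A)=0$. For the inequality $\le$, apply \eqref{eq:sigma} with $\eps_m\to0$ to the open set $W$ of Lemma \ref{lem:outer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vis}]
Part 1 is contained in Lemma \ref{lem:lower}. For part 2 we may assume $\eps_m\to0$. The Borel set $P\setminus\Vis$ is the union of a $\sigma$-compact set $A$ and a null set. As $\Vis$ is invariant, $\nu(A)=0$. Now use \eqref{eq:sigma} and part 1.
\end{proof}

\section{Closed Surfaces and Periodic Orbits}\label{sec:closed}

The definition of $\Trap$ shows that $\Trap(B\cup B')=\Trap(B)\cup\Trap(B')$, and that
\begin{equation}\label{eq:trap}
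\text{a closed set that blocks $B$ also blocks $\Trap(B)$.}
\end{equation}
By \eqref{eq:block}, a closed surface that blocks $B$ therefore has flux at least $\nu(B\cup\Trap(B))$. The main step towards Theorem B is that this bound is sharp.

\begin{Lemma}\label{lem:closed}
For $\eps>0$, every relatively compact set $B$ is blocked by a Poincar\'e surface $\cH\subseteq P\setminus\cF$ with $\cA(\cH)\le\nu(B\cup\Trap(B))+\eps$.
\end{Lemma}

The difficulty is local finiteness, since the closure of the union of the barriers in Lemma \ref{lem:barrier} may be far too large. We first move away from the periodic orbits that need not be blocked. Then we push infinitely many small pieces to infinity along escaping orbits.

\begin{Lemma}[Avoiding periodic orbits]\label{lem:avoid}
Let $B\subseteq P_i$, let $Y\supseteq\Trap(B)$ be a Borel set, and let $\eps>0$. Then $B$ is blocked by a compact set $E\subseteq\Delta_i$ with $\cV(E\cap\Per\setminus Y)<\eps$.
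\end{Lemma}
\begin{proof}
We identify $\Sigma_i$ with an open ball in $\bR^{d-1}$. By Lusin's theorem, $\Sigma_i\cap\Per\setminus Y$ has a compact subset $Q$, whose complement in this set has flux less than $\eps$, such that $\per$ is continuous on $Q$. We can also arrange that no point of $Q$ has a rational coordinate. Let $V_n$ be the open $1/n$-neighborhood of $Q$ in $\Sigma_i$. It suffices to show that $E:=\Delta_i\setminus V_n$ blocks $B$ for some $n$.

Otherwise there are points $x_n\in B$ with
\begin{equation}\label{eq:stay}
\cO^+(x_n)\cap\Delta_i\subseteq V_n\qquad(n\in\bN).
\end{equation}
Choose $t_n\in(0,1)$ with $y_n:=\Phi_{t_n}(x_n)\in\Sigma_i$. Along a subsequence, $y_n$ converges to some $q\in Q$. We will show that $q\in\Trap(B)$, which contradicts $Q\cap Y=\emptyset$.

Let $O$ be a neighborhood of the orbit of $q$. Let $\psi$ be the Poincar\'e map from $\Sigma_i$ to itself, defined near $q$, with hitting time $\tau(q)=\per(q)$. Continuity of $\per$ on $Q$ and local uniqueness of the hitting time give $\tau=\per$ on $Q$ near $q$. Choose an open box $U\ni q$ with rational corners, so small that
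\begin{itemize}
\item on $\overline U$ the map $\psi$ is defined and $\per(q)/2<\tau<2\per(q)$,
\item $\psi$ is the identity on $Q\cap\overline U$,
\item $\Phi([-1,2\per(q)]\times U)\subseteq O$.
\end{itemize}
For large $n$ we have $\psi(V_n\cap U)\subseteq U$. If not, a limit point $q'\in Q\cap\overline U$ would satisfy $q'=\psi(q')\notin U$. But $Q$ does not meet $\partial U$.

Take such an $n$ with $y_n\in U$. By \eqref{eq:stay} and induction, $\psi^k(y_n)\in V_n\cap U$ for all $k\ge0$. The bounds on $\tau$ now give $\cO^+(x_n)\subseteq O$, as required.
\end{proof}

\begin{Lemma}[Pushing to infinity]\label{lem:push}
Let $E$ be a compact subset of a transversal, let $W\supseteq E\setminus\Esc$ be open, and let $\eps>0$. Then $E\cap W$ is blocked by a Poincar\'e surface $\cH\subseteq P\setminus\cF$ with $\cA(\cH)\le\nu(W)+\eps$.
\end{Lemma}
\begin{proof}
The compact set $R:=E\setminus W$ consists of escaping points. If it is empty, use Lemma \ref{lem:compact}. Otherwise, for each $k\ge1$ compactness gives a number $\delta_k>0$ and a finite set $\Theta_k$ of positive times with the following property. Every $x\in E$ with $\dist(x,R)\le\delta_k$ satisfies $\Phi_t(x)\notin K_k$ for some $t\in\Theta_k$. Put $c_k:=\sum_{t\in\Theta_k}\max_EJ(t,\cdot)$. As $\cV(E)<\infty$, we can decrease the $\delta_k$ so that $\delta_k\downarrow0$ and
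\[
c_k\,\cV\big(\{x\in E\mid0<\dist(x,R)\le\delta_k\}\big)<2^{-k-2}\eps .
\]
With $\delta_0:=\infty$, the set $E\cap W$ is the union of the compact sets
\[
E_k:=\{x\in E\mid\delta_{k+1}\le\dist(x,R)\le\delta_k\}\qquad(k\ge0).
\]
By Lemma \ref{lem:compact} we block $E_0$ with area at most $\nu(W)+\eps/2$. For $k\ge1$ the sets $\Phi_t(E_k)\setminus\inter K_k$ $(t\in\Theta_k)$ are compact subsets of transversals. Together they block $E_k$, and the sum of their fluxes is at most $c_k\cV(E_k)<2^{-k-2}\eps$. By Lemma \ref{lem:discs} we block them by a compact Poincar\'e surface in $P\setminus K_{k-1}$ of area at most $2^{-k-1}\eps$, disjoint from $\cF$ and from the earlier ones. The union of all these surfaces is locally finite and has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
Put $\widehat B:=B\cup\Trap(B)$, and choose $k$ with $B\subseteq P_1\cup\ldots\cup P_k$. By \eqref{eq:trap} the discs $\Delta_1,\ldots,\Delta_k$ together block $\widehat B$, so $\nu(\widehat B)<\infty$. Also $\widehat B\cap\Esc\subseteq B$. Apply Lemma \ref{lem:barrier} to $\widehat B$, and fix $n$ so large that
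\[
\sum_{i\le k}\cV(\Delta_i\cap Y_n)<\eps .
\]
By Lemma \ref{lem:discs} we block $\Past(\cU_n)$ with area at most $\nu(\widehat B)+2\eps$. It remains to block the sets
\[
B_i:=B\cap P_i\setminus\Past(\cU_n)\subseteq\cN\cup Y_n\qquad(i\le k).
\]
A periodic orbit that meets the open set $\Past(\cU_n)$ is contained in it, and so does not belong to $\Trap(B_i)$. Hence $\Trap(B_i)\subseteq\Per\cap\widehat B\setminus\Past(\cU_n)\subseteq Y_n$. By Lemma \ref{lem:avoid}, $B_i$ is blocked by a compact set $E_i\subseteq\Delta_i$ with $\cV(E_i\cap\Per\setminus Y_n)<\eps/k$. Since $\cN\cup Y_n$ is invariant, $B_i$ is even blocked by
\[
E_i':=E_i\cap(\cN\cup\Per\cup Y_n)\supseteq E_i\setminus\Esc .
\]
From $\nu(\cN)=0$ and \eqref{eq:block} we get $\nu(E_i')\le\cV(\Delta_i\cap Y_n)+\eps/k$. Lemma \ref{lem:outer} gives an open set $W_i\supseteq E_i'$ with $\nu(W_i)\le\nu(E_i')+\eps/k$. So Lemma \ref{lem:push} blocks $E_i'$ with area at most $\cV(\Delta_i\cap Y_n)+3\eps/k$.

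The union of these $k+1$ disjoint Poincar\'e surfaces blocks $B$ and has area at most $\nu(\widehat B)+6\eps$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) $\Rightarrow$ (b): Let $A_j$ consist of those $x\in A$ whose forward orbit meets $\cH_m$ for all $m\ge j$. Then $A=\bigcup_jA_j$, and $\Trap(A_j)\subseteq\Trans$ by \eqref{eq:trap}. By Lemma \ref{lem:lower},
\[
\nu(A)\le\nu\Big(A\cup\bigcup_j\Trap(A_j)\Big)\le\liminf_m\cV(\cH_m)=\nu(A).
\]

(b) $\Rightarrow$ (c): The relatively compact sets $B_m:=(A_1\cup\ldots\cup A_m)\cap K_m$ increase to $A$, and $\nu(B_m\cup\Trap(B_m))\le\nu(A)$. Blocking them in succession by Lemma \ref{lem:closed}, we get disjoint Poincar\'e surfaces with $\cA(\cH_m)\le\nu(A)+\eps_m$ and $A\subseteq\Trans$.

(c) $\Rightarrow$ (a): Take $\eps_m\to0$ and use Lemma \ref{lem:lower}.

We turn to the three special cases. If $x\notin\omega(x)$ for all $x\in A$, then $A$ is the union of the sets
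\[
A_j:=\{x\in A\mid\dist(\Phi_t(x),x)\ge1/j\ \text{ for all }t\ge j\}.
\]
Their closures contain no periodic points, so $\Trap(A_j)=\emptyset$ and (b) holds. If $\Omega(\Per)=0$, then $\nu(\Per)=0$, and (b) holds with $A_j=A$. The $\sigma$-compact case is \eqref{eq:sigma}.
\end{proof}

\section{Boundaries of Compact Domains}\label{sec:domains}

To prove Theorem C we construct a cutoff function that can decrease along orbits only near a barrier. We then smooth it and pass to a level set. For the smoothing we use Friedrichs' lemma, see \cite[Lemma II.1]{DL}. It states that for a $C^1$ vector field $X$ and a bounded measurable function $u$ on an open subset of $\bR^d$, and for standard mollifiers $\eta_\sigma\ge0$,
\begin{equation}\label{eq:friedrichs}
X(u*\eta_\sigma)-(Xu)*\eta_\sigma\to0\quad\text{in }L^1_{\rm loc}\qquad(\sigma\downarrow0).
\end{equation}
Here $Xu:=\dive(uX)-u\dive X$ in the sense of distributions.

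\begin{proof}[Proof of Theorem C]
An escaping orbit that starts in $D$ has a last point in $D$, and that point lies in $\partial^+D$. So \eqref{eq:block} gives the inequality $\ge$ in \eqref{eq:domains}. For the opposite inequality let $K\neq\emptyset$ and $\eps>0$, and put $\kappa:=\nu(K\cap\Esc)$.

\medskip\noindent\emph{1. A barrier.}
By Lemma \ref{lem:outer} there is an open set $W\supseteq K$ with $\nu(W)\le\nu(K)+\eps<\infty$. As $\nu(W\setminus\Esc)\ge\nu(K\setminus\Esc)$, we have $\nu(W\cap\Esc)\le\kappa+\eps$. The invariant Borel sets $Y_r:=\{x\mid\dist(\cO(x),K)=r\}$ are disjoint, so all but countably many are null. Choose $r>0$ such that $\Omega(Y_r)=0$ and the compact set $K':=\{x\mid\dist(x,K)\le r\}$ lies in $W$.

The periodic points of $B:=K'\setminus\Past(\inter K')$ belong to $Y_r$. Since $\nu(Y_r)=\nu(\cN)=0$, we get $\nu(B)\le\kappa+\eps$. Lemma \ref{lem:barrier} provides barriers $\cU_n$ for $B$ of cost at most $\kappa+2\eps$. By compactness there is an $n$ with
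\begin{equation}\label{eq:cover}
K'\subseteq\Phi\big((-n,0)\times(\cU_n\cup\inter K')\big).
\end{equation}

\medskip\noindent\emph{2. A measurable cutoff.}
For $\delta\in(0,1)$ let $\rho$ be $1/\delta$ times the indicator function of the compact set $\Phi([0,\delta]\times\overline{\cU_n})$. By the area formula in the proof of Lemma \ref{lem:null}, we can fix $\delta$ so small that $\int\rho\,d\Omega\le\kappa+3\eps$. Put $L:=\Phi([0,n+1]\times K')$.

Every orbit segment from $K'$ to $P\setminus L$ has $\int\rho\,dt\ge1$. Indeed, after its last point in $K'$ it runs for a time greater than $n+1$. By \eqref{eq:cover} it meets $\cU_n$ within time $n$ of that point, and then $\rho=1/\delta$ for a time $\delta$.

Let $u(x)$ be the supremum of $0$ and of the numbers
\[
1-\int_{-t}^0\rho(\Phi_s(x))\,ds\qquad\big(t\ge0,\ \Phi_{-t}(x)\in\inter K'\big).
\]
Rational $t$ suffice, so $u:P\to[0,1]$ is Borel. It equals $1$ on $\inter K'$ and $0$ outside $L$, and
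\[
u(\Phi_h(x))\ge u(x)-\int_0^h\rho(\Phi_s(x))\,ds\qquad(h>0).
\]
Dividing by $h$ and letting $h\downarrow0$ gives $Xu\ge-\rho$ in the sense of distributions.

\medskip\noindent\emph{3. Smoothing.}
Take finitely many smooth functions $\chi_k\ge0$, each compactly supported in a chart, whose sum is $1$ near $L$. Let $u_{k,\sigma}$ be the mollification of $u$ in the $k$-th chart, and put $v_\sigma:=\sum_k\chi_ku_{k,\sigma}$. For small $\sigma$ this function is smooth, has compact support, and equals $1$ near $K$. In
\[
Xv_\sigma=\sum_k(X\chi_k)\,u_{k,\sigma}+\sum_k\chi_k\,Xu_{k,\sigma}
\]
the first sum tends to $u\,X(\sum_k\chi_k)=0$ in $L^1$. By \eqref{eq:friedrichs} and $Xu\ge-\rho$, the second sum is bounded below by functions that tend to $-\rho\sum_k\chi_k$ in $L^1$. We may choose the $\chi_k$ with $\sum_k\chi_k\le1$. Then for some $v=v_\sigma$ the negative part of $Xv$ has integral at most $\kappa+4\eps$.

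By Sard's theorem, $D_c:=\{v\ge c\}$ is a domain for almost all $c\in(0,1)$, and it contains $K$ in its interior. The coarea formula gives
\[
\int_0^1\cV(\partial^+D_c)\,dc\le\int_P(Xv)_-\,d\Omega\le\kappa+4\eps .
\]
So one of these domains has $\cV(\partial^+D_c)\le\kappa+4\eps$. This proves \eqref{eq:domains}.

\medskip\noindent\emph{4. Exhaustions.}
For any exhaustion by domains, $\Esc$ lies in the transition set of $(\partial^+D_m)_m$. So $\liminf_m\cV(\partial^+D_m)\ge\nu(\Esc)$. Equality holds if we use \eqref{eq:domains} to choose $D_m$ inductively, with $K_m\cup D_{m-1}\subseteq\inter D_m$ and $\cV(\partial^+D_m)\le\nu(\Esc)+1/m$.

Finally let $\Omega$ be preserved. Then $\cV$ is closed, so $\cV(\partial D)=2\cV(\partial^+D)$ by Stokes' theorem. By Lemma \ref{lem:lower}, $\nu(\Esc)=0$ is equivalent to $\Omega(\Esc)=0$. The set $\{x\mid x\notin\omega(x)\}$ is the union of $\Esc$ and $\cN\setminus\Rec$, and the latter is null by Lemmas \ref{lem:lower} and \ref{lem:marker}. This proves the last assertion.
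\end{proof}

\section{Riemannian Volume Instead of Flux}\label{sec:riemann}

The area \eqref{eq:area} is defined for all Borel sets, and on surfaces it is usually larger than the flux. Nevertheless it leads to the same optimal value.

\begin{ThmD}
For every continuous Riemannian metric on $P$, Theorems A and B remain true if $\cV(\cH_m)$ is replaced by $\cA(\cH_m)$ and arbitrary Borel sets are admitted as surfaces.
\end{ThmD}
\begin{proof}
All constructions in Sections \ref{sec:discs} and \ref{sec:closed} were carried out for $\cA$. So only the lower bound $\nu(\Trans)\le\liminf_m\cA(\cH_m)$ is missing. By Lemma \ref{lem:lower} and transitivity of blocking, it suffices to show that for $\delta>0$ every Borel set $\cH$ is blocked by a surface of flux at most $(1+\delta)^d\cA(\cH)$.

For $x\in P$ choose $t>0$ so small that $\|D\Phi_t(x)\|_g<1+\delta$ and $a(y)<(1+\delta)a(x)$, where $y:=\Phi_t(x)$. Let $Z$ be a transversal through $y$ that is orthogonal to $X(y)$. Let $\pi$ map a neighborhood of $x$ forward along the flow to $Z$, with $\pi(x)=y$. Then $D\pi(x)$ is $D\Phi_t(x)$ followed by an orthogonal projection. So on a small neighborhood $O_x$ of $x$, the map $\pi$ is $(1+\delta)$-Lipschitz and $\sup(a\circ\pi)\le(1+\delta)\inf a$. For a Borel set $B\subseteq O_x$, the image $\pi(B)$ therefore lies in a Borel subset of $Z$ of area at most $(1+\delta)^d\cA(B)$. That subset blocks $B$. Now split $\cH$ into countably many such sets $B$.
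\end{proof}

\begin{Remark}[Energy surfaces]
Let $P=H^{-1}(E)$ be a regular energy surface in a symplectic manifold with a compatible metric, for instance a K\"ahler manifold. The Liouville measure on $P$ has density $\vartheta=1/\|\nabla H\|$, and $\|X\|=\|\nabla H\|$. So $a=1$, and $\cA$ is the Riemannian volume used in \cite[Theorem B]{FK}. Theorem D thus gives the sharp form and the converse of that result. In particular, if a set passes through closed surfaces whose flux tends to zero, then it also passes through Poincar\'e surfaces whose Riemannian volume tends to zero.\hfill$\Diamond$
\end{Remark}

\section{Applications and Open Questions}\label{sec:appl}

We return to the original time parameter and consider the set $\Sing:=\{x\in P\mid T^+(x)<\infty\}$ of singular points.

\begin{Corollary}\label{cor:sing}
If $\dive X$ is bounded below, then the following are equivalent.
\begin{enumerate}
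\item $\Omega(\Sing)=0$.
\item $\Sing\subseteq\Trans$ for a sequence of surfaces with $\liminf_m\cV(\cH_m)=0$.
\item $\Sing\subseteq\Trans$ for a sequence of pairwise disjoint compact Poincar\'e surfaces with $\cV(\cH_m)\to0$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Singular orbits escape, and $J(t,x)\ge e^{-ct}$ for some $c$ and all $t\in[0,T^+(x))$. So the invariant set $\Sing$ lies in $\Vis$. It is $\sigma$-compact, since the sets $\{T^+\le k\}$ are closed. Now apply Theorem A and \eqref{eq:sigma}.
\end{proof}

The following system contracts volume, so \eqref{eq:FK} does not apply to it.

\begin{Example}[Collisions with friction]
For $n\ge2$ consider
\[
\dot q=p,\qquad\dot p=-\nabla V(q)-\gamma(q)\,p\qquad\big(q\in\bR^n\setminus\{0\},\ p\in\bR^n\big).
\]
Here $V\in C^2$ is positively homogeneous of degree $-\alpha$ with $\alpha\in(0,2)$, and $\gamma\in C^1$ satisfies $0\le\gamma\le\gamma_0$. No rotational symmetry is assumed. We show that $\Sing$ has Lebesgue measure zero.

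The divergence is $-n\gamma$, so $\Sing\subseteq\Vis$. The energy $H=\frac12\|p\|^2+V(q)$ satisfies $\dot H=-\gamma\|p\|^2\le0$. Along a singular forward orbit we therefore have $\|p\|^2\le C(1+\|q\|^{-\alpha})$, so $q$ and $\langle q,p\rangle$ are bounded. Hence $\|q\|$ has a limit at $T^+$, and this limit is zero because the orbit escapes. Put $G(t):=\int_0^t\|p\|^2$. Then $H\ge H(0)-\gamma_0G$, and integrating
\[
\tfrac{d}{dt}\langle q,p\rangle=(1-\tfrac\alpha2)\|p\|^2+\alpha H-\gamma\langle q,p\rangle
\]
gives $(1-\frac\alpha2)G(t)\le C'+\alpha\gamma_0\int_0^tG$. By Gronwall's lemma $G$ is bounded on $[0,T^+)$, and so is $H$. Thus every singular point is a transition point for one of the sequences
\[
\cH_m^k:=\{(q,p)\mid\|q\|=1/m,\ |H(q,p)|\le k\}\qquad(k\in\bN).
\]
With $v_{n-1}$ the volume of the unit ball in $\bR^{n-1}$, integration over $p$ gives
\[
\cV(\cH_m^k)=2v_{n-1}\int_{-k}^k\int_{\|q\|=1/m}\big(2(E-V(q))\big)_+^{(n-1)/2}\,dS(q)\,dE .
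\]
For fixed $k$ this is $O(m^{-(n-1)(1-\alpha/2)})$. So Corollary \ref{cor:vis} applies.\hfill$\Diamond$
\end{Example}

For the Newtonian $n$-body problem with general $n$, it is open whether the singular orbits are improbable; see \cite{Q}. We do not decide this. Corollary \ref{cor:sing} shows that it is equivalent to the existence of suitable Poincar\'e surfaces, so nothing is lost by using this method. By Corollary \ref{cor:converse} the same holds for invariant sets of wandering orbits without an asymptotic velocity, an application proposed in \cite{FK}. Our surfaces are constructed from the flow, however, and finding explicit ones remains a separate task in each model.

Two questions about the method itself remain. Example \ref{ex:liouville} shows that compact surfaces attain the infimum for fewer sets than closed ones, and we have no characterization of these sets. Also, our constructions use open sets and continuous Poincar\'e maps. We do not know a counterpart of Theorem B for the flows of Sobolev vector fields \cite{DL}, which are defined only almost everywhere.

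\end{document}
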